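\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\infty}
\newcommand{\OI}{\mathcal{O}_\infty}
\newcommand{\Ot}{\mathcal{O}_2}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\uK}{\underline{K}}
\newcommand{\au}{\approx_{\mathrm{u}}}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\tb}{\widetilde{\beta}}
\newcommand{\wh}{\widehat}

\title[Rokhlin actions of compact groups]{Existence and classification of Rokhlin actions of compact groups on Kirchberg algebras}
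\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every second countable compact group $G$, we determine the range of the invariant that classifies Rokhlin actions of $G$ on unital Kirchberg algebras, and we identify the part of the range that comes from the continuous Rokhlin property. The UCT is not assumed. The main tool is an existence theorem for Rokhlin actions on arbitrary unital separable $C^*$-algebras.

If the UCT holds and $K^*(G)$ is torsion-free, the actions correspond to pointed pure comodules over $K^*(G)$, and those with the continuous Rokhlin property correspond to the split ones. For compact Lie groups, we show that the two Rokhlin properties agree on UCT Kirchberg algebras with finitely generated $K$-theory, and that fixed point algebras classify continuous Rokhlin actions only under the Hodgkin condition.
\end{abstract}

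\maketitle

\section*{Introduction}

The Rokhlin property is a strong freeness condition, with roots in ergodic theory and in Connes' work on automorphisms of factors. For actions on $C^*$-algebras it was developed by Izumi \cite{Iz1,Iz2} for finite groups, and extended to compact groups by Hirshberg and Winter \cite{HW}. Izumi proved that Rokhlin actions of a finite group on UCT Kirchberg algebras are classified by the induced modules on $K$-theory, and that the modules which occur are the completely cohomologically trivial ones.

Gardella \cite{Gar1} introduced the continuous Rokhlin property for compact groups. He classified circle actions with this property on unital Kirchberg algebras by $KK^\T$-theory, or equivalently by their fixed point algebras, and found the range of the invariant \cite[Theorem~D]{Gar1}. Arano and Kubota \cite{AK} extended this to \emph{Hodgkin groups}, the connected compact Lie groups with torsion-free fundamental group. Circle actions with the ordinary Rokhlin property are classified, with range, in \cite{Gar2}.

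The uniqueness half of these theorems is now known for all compact groups; see \cite{BSV,AK}, and the much more general theorem of Gabe and Szab\'o \cite{GS}. As far as we know, the range has only been determined in the cases just listed, with further results for finite groups in \cite{BS1,GPS}. In this paper we determine it for every second countable compact group $G$.

Write $TA=C(G,A)$, with $G$ acting by right translation $\rho$. An action $\alpha$ on $A$ is encoded by the homomorphism $\ta\colon A\to TA$ given by $\ta(a)(g)=\alpha_g(a)$. A map $\psi\colon TA\to A$ gives a map $\wh\psi\colon TA\to TA$ by $\wh\psi(f)(g)=\psi(\rho_gf)$, and $\psi$ is equivariant exactly when $\ta\psi=\wh\psi$. The Rokhlin property says that $\ta$ has approximate equivariant retractions. We show that having such retractions up to unitary equivalence is enough to produce an action.

\begin{thmintro}(See Theorem~\ref{thm:exist}.)
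Let $A$ be a unital separable $C^*$-algebra. A unital homomorphism $d\colon A\to TA$ is approximately unitarily equivalent to $\ta$ for some Rokhlin action $\alpha$ if and only if there are an approximately multiplicative sequence of unital completely positive maps $\psi_n\colon TA\to A$, and unitaries $v_n\in A$ and $w_n\in TA$, such that pointwise in norm
\[\Ad(v_n)\psi_nd\to\id_A \quad\text{and}\quad \Ad(w_n)d\psi_n-\wh\psi_n\to0.\]
\end{thmintro}

For Kirchberg algebras this becomes a condition on $KL$-classes. Call $\delta\in KL(A,TA)$ \emph{split} if there is $\psi\in KL(TA,A)$ with $\psi\delta=1$ and $\delta\psi=\wh\psi$. Call it \emph{pure} if there is such a $\psi$ with values in the sequence algebra $A_\I$ (Definition~\ref{df:pure}). Let $\delta_\alpha$ be the class of $\ta$. The following is our main theorem.

\begin{thmintro}(See Theorem~\ref{thm:main}.)
Let $G$ be a second countable compact group and let $A$ be a unital Kirchberg algebra.
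\begin{enumerate}
\item Rokhlin actions $\alpha$ on $A$ are classified up to conjugacy by $\delta_\alpha$, taken up to unit-preserving $KL$-equivalence.
\item A unit-preserving class in $KL(A,TA)$ comes from a Rokhlin action if and only if it is pure.
\item A Rokhlin action $\alpha$ has the continuous Rokhlin property if and only if $\delta_\alpha$ is split. Every unit-preserving split class comes from such an action.
\end{enumerate}
\end{thmintro}

Part (1) follows directly from \cite{BSV} and Kirchberg's classification; the new content is in (2) and (3). Arano and Kubota have a criterion for the continuous Rokhlin property in terms of equivariant $KK$-theory \cite[Proposition~4.10]{AK}, whereas (3) uses only non-equivariant $KL$-theory.

Under the UCT, Theorem~B is a statement about total $K$-theory. Ordinary $K$-theory suffices when $K^*(G)$ is torsion-free. This is the case for all profinite groups, all compact abelian groups, and all compact Lie groups whose identity component is a Hodgkin group.

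\begin{thmintro}(See Theorem~\ref{thm:K}.)
Suppose that $K^*(G)$ is torsion-free. Then $(A,\alpha)\mapsto(K_*(A),[1_A])$ is a bijection from conjugacy classes of Rokhlin actions on unital UCT Kirchberg algebras to isomorphism classes of countable pure $K^*(G)$-comodules with a distinguished coinvariant element of degree $0$. The continuous Rokhlin property corresponds to the split comodules.
\end{thmintro}

This puts the $K$-theoretic classifications of \cite{Iz2,Gar1,Gar2,AK} into one statement. For Lie groups, with or without torsion, there are also concrete models.

\begin{thmintro}(See Theorem~\ref{thm:Lie}.)
Let $G$ be a compact Lie group. An action of $G$ on a unital UCT Kirchberg algebra $A$ has the Rokhlin property if and only if it is a unital inductive limit of translation actions on algebras $C(G,P_r)$, where the $P_r$ are unital UCT Kirchberg algebras with finitely generated $K$-theory. If moreover $K_*(A)$ is finitely generated, then such an action has the continuous Rokhlin property.
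\end{thmintro}

For finite groups, the last assertion confirms, under the UCT, the expectation stated at the end of \cite{Gar1}. Finally, we show that the invariant used in \cite{Gar1,AK} cannot work for any other compact Lie group.

\begin{thmintro}(See Theorem~\ref{thm:Hodgkin}.)
For a compact Lie group $G$, continuous Rokhlin actions on unital Kirchberg algebras are classified by their fixed point algebras if and only if $G$ is a Hodgkin group.
\end{thmintro}

\textbf{Notation and terminology.}
Throughout, $G$ is a second countable compact group, and actions are point-norm continuous. We abbreviate ``unital completely positive'' to ``ucp'', and write $\au$ for approximate unitary equivalence. For a $C^*$-algebra $B$ we set $B_\I=\ell^\I(B)/c_0(B)$, and for an abelian group $M$ we set $M_\I=\prod_{n}M/\bigoplus_{n}M$ (degreewise, if $M$ is graded). In both cases $\iota$ is the inclusion of the constant sequences, and $\varphi_\I$ is the map induced termwise by $\varphi$. Kasparov products are written as compositions, and a homomorphism and its class have the same name. A class is \emph{unital} if it preserves the $K_0$-class of the unit.

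\section{Approximate retractions and the existence of actions}

In this section we prove Theorem~A, followed by a sufficient condition for the continuous Rokhlin property. No classification results for $C^*$-algebras are used here.

\begin{nota}
For a $C^*$-algebra $B$, let $TB=C(G,B)$ with the action $(\rho_gf)(x)=f(xg)$. Let $j\colon B\to TB$ be the inclusion of the constant functions, and $\ev_g\colon TB\to B$ the evaluation at $g$. For an action $\alpha$ on $A$, the map $\ta\colon A\to TA$ is equivariant. Put $\Delta=\widetilde\rho\colon TB\to TTB$. For a completely positive map $\psi\colon TA\to B$, put
\[\wh\psi=T(\psi)\Delta\colon TA\to TB,\qquad\text{so that}\qquad\wh\psi(f)(g)=\psi(\rho_gf).\]
The map $\wh\psi$ is always equivariant, and $\ev_1\wh\psi=\psi$.
\end{nota}

An action $\alpha$ on a unital separable $C^*$-algebra $A$ has the \emph{Rokhlin property} if there is an approximately multiplicative and approximately central sequence of ucp maps $\phi_n\colon C(G)\to A$ with $\sup_g\|\alpha_g\phi_n(h)-\phi_n(\rho_gh)\|\to0$ for all $h\in C(G)$. It has the \emph{continuous Rokhlin property} if the sequence can be replaced by a continuous path. (Inversion in $G$ converts $\rho$ into the left translation $\mathtt{Lt}$ used in \cite{Gar1}.)

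\begin{lma}\label{lma:retr}
If $\alpha$ has the Rokhlin property, then there is an approximately multiplicative sequence of ucp maps $\psi_n\colon TA\to A$ such that $\psi_n\ta\to\id_A$ and $\ta\psi_n-\wh\psi_n\to0$ pointwise. If $\alpha$ has the continuous Rokhlin property, then there is a continuous path with these properties.
\end{lma}
\begin{proof}
By \cite[Theorem~A]{Gar1}, the continuous Rokhlin property gives a ucp asymptotic morphism $\Upsilon$ from $(C(G)\otimes A,\mathtt{Lt}\otimes\alpha)$ to $(A,\alpha)$, asymptotically equivariant uniformly over $G$, with $\Upsilon_t(1\otimes a)\to a$. The proof given there applies equally to sequences. The automorphism $\Xi(f)(x)=\alpha_x(f(x^{-1}))$ of $TA$ carries $\rho$ to $\mathtt{Lt}\otimes\alpha$, and $\ta(a)$ to $1\otimes a$. Take $\psi=\Upsilon\Xi$.
\end{proof}

We will use the following rigidity theorem of Barlak, Szab\'o and Voigt \cite[Section~5]{BSV}. It extends results of Izumi \cite{Iz1} and of Gardella and Santiago \cite{GSa}.

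\begin{thm}\label{thm:BSV}
Let $\alpha$ and $\beta$ be actions of $G$ on unital separable $C^*$-algebras $A$ and $B$, where $\beta$ has the Rokhlin property.
\begin{enumerate}
\item A unital homomorphism $\varphi\colon A\to B$ with $\tb\varphi\au T(\varphi)\ta$ is approximately unitarily equivalent to an equivariant one.
\item If two equivariant unital homomorphisms $A\to B$ are approximately unitarily equivalent, then the unitaries can be chosen in $B^\beta$.
\item If $A=B$, if $\alpha$ also has the Rokhlin property, and if $\ta\au\tb$, then $\alpha$ and $\beta$ are conjugate by an approximately inner automorphism.
\end{enumerate}
\end{thm}

The next result is the main technical step. Its proof is an Elliott intertwining between $A$ and $TA$. Intertwining with an inductive limit model is also the idea behind the existence theorem of Barlak and Szab\'o \cite{BS1} for finite groups and UHF-absorbing algebras.

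\begin{thm}\label{thm:exist}
Let $A$ be a unital separable $C^*$-algebra and let $d\colon A\to TA$ be a unital homomorphism. The following are equivalent:
\begin{enumerate}
\item there is a Rokhlin action $\alpha$ on $A$ with $\ta\au d$;
\item there are ucp maps $\psi_n\colon TA\to A$ and unitaries $v_n\in A$, $w_n\in TA$ such that, for all $a\in A$ and $f,f'\in TA$,
\begin{enumerate}
\item[(a)] $\|\psi_n(ff')-\psi_n(f)\psi_n(f')\|\to0$;
\item[(b)] $\|v_n\psi_n(d(a))v_n^*-a\|\to0$;
\item[(c)] $\|w_nd(\psi_n(f))w_n^*-\wh\psi_n(f)\|\to0$.
\end{enumerate}
\end{enumerate}
\end{thm}
\begin{proof}
Assume (1), and take $\psi_n$ from Lemma~\ref{lma:retr}. Fix finite sets $F\subseteq A$ and $E\subseteq TA$, and $\varepsilon>0$. Choose a unitary $u\in TA$ such that $\|ud(a)u^*-\ta(a)\|<\varepsilon$ for $a\in F$. For large $n$, the element $\psi_n(u)$ is close to a unitary $v$ with $\|v\psi_n(d(a))v^*-a\|<2\varepsilon$ for $a\in F$, and $\|\ta\psi_n(f)-\wh\psi_n(f)\|<\varepsilon$ for $f\in E$. Having fixed $n$, choose a unitary $w$ such that $\Ad(w)d$ is within $\varepsilon$ of $\ta$ on $\psi_n(E)$. Letting $F$ and $E$ grow and $\varepsilon$ shrink, we obtain (2) for a subsequence.

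Assume (2). By (b), $d$ is isometric. Since all the maps are contractive, the limits in (2) are uniform on compact sets. We construct
\[d_k=\Ad(u_k)d\colon A\to TA,\qquad p_k=\Ad(z_k)\psi_{n_k}\colon TA\to A,\]
with $u_k,z_k$ unitaries, together with increasing sequences of compact sets $F_k\subseteq A$ and $\rho$-invariant compact sets $E_k\subseteq TA$, both with dense union, such that
\begin{enumerate}
\item[(i)] $d_k(F_k)\subseteq E_k$ and $p_k(E_k)\subseteq F_{k+1}$;
\item[(ii)] $\|p_kd_k(a)-a\|<2^{-k}$ for $a\in F_k$;
\item[(iii)] $\|d_{k+1}p_k(f)-\wh\psi_{n_k}(f)\|<2^{-k}$ for $f\in E_k$;
\item[(iv)] $\|p_k(ff')-p_k(f)p_k(f')\|<2^{-k}$ for $f,f'\in E_k$.
\end{enumerate}
Start with $u_1=1$. Given $u_k$ and $F_k$, choose $E_k$ as in (i), containing also the $k$-th term of a fixed dense sequence. By (a) there are unitaries $y_n\in A$ with $\|\psi_n(u_k)-y_n\|\to0$, and then $\psi_nd_k-\Ad(y_n)\psi_nd\to0$. Take $n=n_k$ large and set
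\[z_k=v_ny_n^*,\qquad u_{k+1}=w_nd(z_k)^*.\]
Then (ii) and (iv) follow from (b) and (a). Since $d_{k+1}p_k=\Ad(w_n)d\psi_n$, (iii) follows from (c). Now choose $F_{k+1}$ in the same way as $E_k$.

Put $\alpha_g^k=p_k\rho_gd_k$. Let $f\in E_k$ and $g\in G$. As $\wh\psi_{n_k}$ is equivariant, (iii) gives
\begin{equation}\label{eq:1}
\|\rho_gd_{k+1}p_k(f)-d_{k+1}p_k(\rho_gf)\|<2\cdot2^{-k}.
\end{equation}
Applying $p_{k+1}$, and using (ii) for $p_k(\rho_gf)\in F_{k+1}$, we get
\begin{equation}\label{eq:2}
\|\alpha_g^{k+1}(p_k(f))-p_k(\rho_gf)\|<3\cdot2^{-k}.
\end{equation}
For $a\in F_k$ and $f=d_k(a)$, this and (ii) give $\|\alpha^{k+1}_g(a)-\alpha_g^k(a)\|<4\cdot2^{-k}$. Hence $\alpha_g(a)=\lim_k\alpha_g^k(a)$ exists for all $a\in A$, uniformly in $g$, and
\begin{equation}\label{eq:3}
\|\alpha_g(a)-\alpha_g^k(a)\|\leq8\cdot2^{-k}\qquad(a\in F_k).
\end{equation}
Thus $g\mapsto\alpha_g(a)$ is continuous. Each $\alpha_g$ is a unital homomorphism by (iv), and $\alpha_1=\id_A$ by (ii). Taking $f=d_k(a)$ in \eqref{eq:1} shows that $\|\rho_gd_k(a)-d_k(\alpha_g(a))\|\to0$, first for $a\in\bigcup_lF_l$ and then for all $a\in A$. Since the $d_k$ are isometric and $\rho$ is an action, it follows that $\alpha_g\alpha_h=\alpha_{gh}$. So $\alpha$ is an action.

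By \eqref{eq:2} and \eqref{eq:3}, we have $\sup_g\|\alpha_gp_k(f)-p_k(\rho_gf)\|\to0$ for all $f\in TA$. Every $h\in C(G)$ commutes with $d_k(a)$, so $\|[p_k(h),a]\|\to0$ by (i), (ii) and (iv). Hence the restrictions of the $p_k$ to $C(G)$ witness the Rokhlin property.

Finally, $\wh p_k(d_k(a))(g)=\alpha_g^k(a)$, so $\wh p_kd_k\to\ta$. Moreover $\wh p_k=\Ad(j(z_k))\wh\psi_{n_k}$, and $\|\wh\psi_{n_k}d_k(a)-d_{k+1}(a)\|<2\cdot2^{-k}$ for $a\in F_k$ by (ii) and (iii). Therefore $\Ad(j(z_k)u_{k+1})d\to\ta$.
\end{proof}

When a single homomorphism can serve as all the $\psi_n$, consecutive Rokhlin maps can be joined by paths.

\begin{prop}\label{prop:cRp}
Let $\alpha$ be a Rokhlin action on a unital separable $\OI$-stable $C^*$-algebra $A$. Suppose that there is a unital homomorphism $\psi\colon TA\to A$ with $\psi\ta\au\id_A$ and $\ta\psi\au\wh\psi$. Then $\alpha$ has the continuous Rokhlin property.
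\end{prop}
\begin{proof}
By Theorem~\ref{thm:BSV}, we may assume that $\psi$ is equivariant, and there are unitaries $u_n\in A^\alpha$ such that $p_n=\Ad(u_n)\psi$ satisfies $p_n\ta\to\id_A$. The restrictions $\phi_n$ of $p_n$ to $C(G)$ form an approximately central sequence of equivariant unital homomorphisms.

Put $y_n=u_{n+1}u_n^*$. Choose $m(n)\geq n$ such that $\|[y_n,\phi_{m(n)}(h)]\|\to0$ for all $h\in C(G)$, and put $c_n=u_{m(n)}u_n^*$. The sequences $(y_n)$ and $(c_n)$ are approximately central, so they define unitaries $y,c$ in $C=(A^\alpha)_\I\cap A'$. Let $z_n=y_nc_n^*y_n^*c_n$. We have
\[\Ad(z_n)\phi_n=\Ad(y_nc_n^*y_n^*)\phi_{m(n)}\quad\text{and}\quad\phi_{n+1}=\Ad(y_nc_n^*)\phi_{m(n)}.\]
Thus $\Ad(z_n)\phi_n-\phi_{n+1}\to0$ pointwise.

Let $\sigma_k\colon\OI\to A$ be an approximately central sequence of unital homomorphisms. Then $p_kj\sigma_k$ takes values in $A^\alpha$, and for $s\in\OI$ and $a\in A$,
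\[\|[p_kj\sigma_k(s),a]\|\leq\sup_g\|[\sigma_k(s),\alpha_g(a)]\|+2\|s\|\,\|p_k\ta(a)-a\|\to0.\]
Passing to a subsequence, we get a unital copy of $\OI$ in $C$ that commutes with $y$ and $c$. A unitary with trivial $K_1$-class in a unital algebra of the form $D\otimes\OI$ is homotopic to $1$ \cite[Lemma~2.1.7]{Phi1}. Applying this with $D=C^*(y,c)$, we can write $yc^*y^*c=e^{ih_1}\cdots e^{ih_r}$ with $h_l\in C$ self-adjoint.

Lift each $h_l$ to a bounded self-adjoint sequence $(h_{l,n})_n$ in $A^\alpha$, and set $z_{n,t}=e^{ith_{1,n}}\cdots e^{ith_{r,n}}$ for $t\in[0,1]$. These invariant unitaries are approximately central uniformly in $t$, and $\|z_{n,1}-z_n\|\to0$. Join $\phi_n$ to $\phi_{n+1}$ by the path $\Ad(z_{n,t})\phi_n$, followed by the line segment from $\Ad(z_{n,1})\phi_n$ to $\phi_{n+1}$. Concatenating these paths gives a continuous path of equivariant ucp maps which is asymptotically multiplicative and asymptotically central.
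\end{proof}

\section{Classification theorems for actions on Kirchberg algebras}

We now prove Theorem~B. Recall that $KL(P,B)$ is the quotient of $KK(P,B)$ by the closure of zero \cite{Dad}. For nonseparable $B$, we take the inductive limit over the separable subalgebras of $B$. The Kasparov product and the functor $T$ descend to $KL$, so $\wh\psi=T(\psi)\Delta$ makes sense for classes.

A homomorphism is \emph{full} if the image of each nonzero element generates the codomain as an ideal. We need Kirchberg's classification of homomorphisms, in the form proved by Gabe \cite[Theorems~A and~8.10]{Gab}.

\begin{thm}\label{thm:Kir}
Let $P$ be unital, separable and nuclear, and let $B$ be unital, separable and $\OI$-stable. Every unital class in $KL(P,B)$ is represented by a full unital homomorphism, and two such homomorphisms with the same class are approximately unitarily equivalent.
\end{thm}

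The same holds with $B_\I$ in place of $B$. Indeed, every separable subalgebra of $B_\I$ is contained in a separable unital $\OI$-stable one, and a full homomorphism $P\to B_\I$ is full into some separable subalgebra. In $B_\I$, a diagonal argument turns approximate unitary equivalence into unitary equivalence.

Note also that $\wh\psi\colon TA\to TB$ is full whenever $\psi\colon TA\to B$ is, because for $f\neq0$ every value of the function $\wh\psi(f)$ is full in $B$. We write $\kappa\colon T(A_\I)\to(TA)_\I$ for the homomorphism given by $\kappa(h\otimes[(a_n)])=[(h\otimes a_n)]$.

\begin{df}\label{df:pure}
Let $A$ be a unital Kirchberg algebra, and let $\delta\in KL(A,TA)$ be a unital class, represented by a unital homomorphism $d$.
\begin{enumerate}
\item $\delta$ is \emph{split} if there is $\psi\in KL(TA,A)$ with $\psi\delta=1$ and $\delta\psi=\wh\psi$.
\item $\delta$ is \emph{pure} if there is $\psi\in KL(TA,A_\I)$ with $\psi\delta=\iota$ and $d_\I\psi=\kappa\wh\psi$.
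\end{enumerate}
\end{df}

The choice of $d$ does not matter, since $d\au d'$ implies that $d_\I$ and $d'_\I$ are unitarily equivalent on separable subalgebras. In both cases $\psi$ is automatically unital. Composing with $\iota$ shows that split classes are pure. Purity is a $KL$-version of the equivariant sequential splitting of Barlak and Szab\'o \cite{BS2}.

\begin{thm}\label{thm:main}
Let $A$ and $B$ be unital Kirchberg algebras.
\begin{enumerate}
\item Rokhlin actions $\alpha$ on $A$ and $\beta$ on $B$ are conjugate if and only if there is an invertible unital $x\in KL(A,B)$ with $\delta_\beta x=T(x)\delta_\alpha$. Every such $x$ is the class of an equivariant isomorphism.
\item A unital class $\delta\in KL(A,TA)$ equals $\delta_\alpha$ for some Rokhlin action $\alpha$ if and only if it is pure.
\item A Rokhlin action $\alpha$ on $A$ has the continuous Rokhlin property if and only if $\delta_\alpha$ is split. In particular, every unital split class comes from an action with the continuous Rokhlin property.
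\end{enumerate}
\end{thm}
\begin{proof}
(1) Necessity is clear. Given $x$, Theorem~\ref{thm:Kir} and Elliott's intertwining argument lift it to an isomorphism $\varphi$. Unital homomorphisms out of $A$ are full, so $\tb\varphi\au T(\varphi)\ta$. Now apply Theorem~\ref{thm:BSV}(3) to $\varphi\alpha\varphi^{-1}$ and $\beta$.

(2) If $\alpha$ has the Rokhlin property, then the maps in Lemma~\ref{lma:retr} define a homomorphism $\psi\colon TA\to A_\I$ with $\psi\ta=\iota$ and $\ta_\I\psi=\kappa\wh\psi$. So $\delta_\alpha$ is pure.

Conversely, let $d$ and $\psi$ be as in Definition~\ref{df:pure}(2), and represent $\psi$ by a full unital homomorphism. The homomorphisms $\psi d$ and $\iota$ are full and have the same class, and the same is true of $d_\I\psi$ and $\kappa\wh\psi$. So there are unitaries $v\in A_\I$ and $w\in(TA)_\I$ with
\[\Ad(v)\psi d=\iota\quad\text{and}\quad\Ad(w)d_\I\psi=\kappa\wh\psi.\]
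Lift $v$ and $w$ to sequences of unitaries, and use the Choi--Effros theorem to lift $\psi$ to a sequence of ucp maps $\psi_n$. Then $(\wh\psi_n)$ is a lift of $\kappa\wh\psi$, so condition (2) of Theorem~\ref{thm:exist} holds. That theorem gives a Rokhlin action $\alpha$ with $\ta\au d$, and hence $\delta_\alpha=\delta$.

(3) If $\alpha$ has the continuous Rokhlin property, then the path in Lemma~\ref{lma:retr} is a completely positive asymptotic morphism. By \cite[Theorem~4.2]{HT} it defines a class $\psi\in KK(TA,A)$, and this class satisfies $\psi\ta=1$ and $\ta\psi=\wh\psi$.

Conversely, suppose that $\psi\in KL(TA,A)$ splits $\delta_\alpha$, and represent it by a full unital homomorphism. Theorem~\ref{thm:Kir} gives $\psi\ta\au\id_A$ and $\ta\psi\au\wh\psi$, so Proposition~\ref{prop:cRp} applies. The last assertion follows from this and (2).
\end{proof}

\section{The UCT and \texorpdfstring{$K$}{K}-theoretic invariants}

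In this section we translate Theorem~\ref{thm:main} into algebra and prove Theorem~C.

Let $\uK(B)$ denote total $K$-theory. It consists of the groups $K_*(B)$ and $K_*(B;\Z/n)$, and is a module over the category $\Lambda$ of Bockstein operations. If $A$ satisfies the UCT, then $KL(A,B)\cong\Hom_\Lambda(\uK(A),\uK(B))$; see \cite{DL,Dad}.

We say that a separable nuclear algebra $P$ has \emph{finite type} if it satisfies the UCT and $K_*(P)$ is finitely generated. In this case $KK(P,-)=KL(P,-)$ is naturally a finite direct sum of components of $\uK(-)$. In particular it commutes with inductive limits. By the Kirchberg--Phillips theorem and the range of its invariant \cite[Chapter~8]{Ror}, every unital UCT Kirchberg algebra $A$ is a unital inductive limit of Kirchberg algebras $P_k$ of finite type, whose $K$-groups are subgroups of $K_*(A)$. We write $i_k\colon P_k\to A$ and $i_{l,k}\colon P_k\to P_l$ for the canonical maps.

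\begin{lma}\label{lma:seq}
Let $B$ be unital and $\OI$-stable. Then the natural maps $\uK(\ell^\I(B))\to\prod_n\uK(B)$ and $\uK(B_\I)\to\uK(B)_\I$ are degreewise isomorphisms. Consequently, for $P$ of finite type,
\[KK(P,\ell^\I(B))=\textstyle\prod_nKK(P,B)\quad\text{and}\quad KK(P,B_\I)=KK(P,B)_\I.\]
\end{lma}
\begin{proof}
Both $B$ and $\ell^\I(B)$ are properly infinite. In such an algebra, every $K_0$-class is represented by a full properly infinite projection, unique up to equivalence, and every $K_1$-class is represented by a unitary. This gives bijectivity of the first map on $K_0$, and surjectivity on $K_1$. A unitary in $B$ with trivial $K_1$-class is homotopic to $1$ \cite[Lemma~2.1.7]{Phi1}, and $B$ has exponential length at most $2\pi$ \cite{Phi2}. This gives injectivity on $K_1$. The five lemma handles coefficients. Finally, $\uK(c_0(B))=\bigoplus_n\uK(B)$ injects into the product, which gives the second isomorphism.
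\end{proof}

Thus, under the UCT and for any $G$, the invariant in Theorem~\ref{thm:main} is the $\Lambda$-morphism $\uK(A)\to\uK(TA)$ together with $[1_A]$, and Definition~\ref{df:pure} consists of identities between $\Lambda$-morphisms.

For the rest of this section, assume that $H=K^*(G)$ is torsion-free. The K\"unneth theorem gives a natural isomorphism $\uK(TB)\cong\uK(B)\otimes H$, with $\Lambda$ acting on the first factor. Under it, $T(x)$ becomes $x\otimes1$ and $\Delta$ becomes $1\otimes\mu$, where $\mu\colon H\to H\otimes H$ is induced by the multiplication of $G$. The map $\kappa$ becomes $[(m_n)]\otimes h\mapsto[(m_n\otimes h)]$, which we also call $\kappa$.

\begin{df}\label{df:comod}
An \emph{$H$-comodule} is a $\Z/2$-graded abelian group $M$ with a degree-preserving map $\delta\colon M\to M\otimes H$ which is counital and satisfies $(\delta\otimes1)\delta=(1\otimes\mu)\delta$. An element $u$ is \emph{coinvariant} if $\delta(u)=u\otimes1$. The comodule is \emph{split} if $\delta$ has a left inverse which is a comodule morphism from $(M\otimes H,1\otimes\mu)$ to $M$. It is \emph{pure} if there is a degree-preserving map $\psi\colon M\otimes H\to M_\I$ with
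\begin{equation}\label{eq:pure}
\psi\delta=\iota\quad\text{and}\quad\delta_\I\psi=\kappa(\psi\otimes1)(1\otimes\mu).
\end{equation}
\end{df}

For any action $\alpha$ on $A$, the class $\delta_\alpha$ makes $K_*(A)$ a comodule in which $[1_A]$ is coinvariant. By Lemma~\ref{lma:seq}, a unital class on a unital UCT Kirchberg algebra $A$ is pure if and only if \eqref{eq:pure} has a $\Lambda$-linear solution for $M=\uK(A)$. The analogous statement holds for split classes.

The next lemma removes the coefficients. For finite groups, Izumi \cite{Iz2} achieves this using cohomological triviality.

\begin{lma}\label{lma:lift}
Let $\alpha$ and $\beta$ be actions on unital UCT Kirchberg algebras $A$ and $B$, where $\beta$ has the Rokhlin property. Then every comodule morphism $\varphi\colon K_*(A)\to K_*(B)$ is induced by some $x\in KL(A,B)$ with $\delta_\beta x=T(x)\delta_\alpha$.
\end{lma}
\begin{proof}
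Call $\Phi\in KL(A,B)$ a \emph{lift} if it induces $\varphi$. Lifts exist by the UCT. Say that $\Phi$ is \emph{colinear} at $s\in\uK(A)$ if $\delta_\beta\Phi(s)=(\Phi\otimes1)\delta_\alpha(s)$. Every lift is colinear on $K_*(A)$.

\textbf{Claim:} \emph{if $S\subseteq S'$ are finite sets of homogeneous elements of $\uK(A)$ and a lift $\Phi$ is colinear on $S$, then some lift $\Phi'$ is colinear on $S'$ and agrees with $\Phi$ on $S$.}

Let $\psi$ be a $\Lambda$-linear solution of \eqref{eq:pure} for $\uK(B)$, and put
\[\Theta=\psi(\Phi\otimes1)\delta_\alpha\colon\uK(A)\to\uK(B)_\I.\]
The first identity in \eqref{eq:pure} shows that $\Theta=\iota\Phi$ on $S$ and on $K_*(A)$. The second, together with coassociativity of $\delta_\alpha$, gives
\begin{equation}\label{eq:Theta}
(\delta_\beta)_\I\Theta=\kappa(\psi\otimes1)(\Phi\otimes1\otimes1)(\delta_\alpha\otimes1)\delta_\alpha=\kappa(\Theta\otimes1)\delta_\alpha.
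\end{equation}
For $s\in S'$, write $\delta_\alpha(s)=\sum_rt_{s,r}\otimes h_{s,r}$ as a finite sum. Choose $k$ such that all $s\in S'$ and all $t_{s,r}$ have preimages $\bar s$ and $\bar t_{s,r}$ in $\uK(P_k)$. By Lemma~\ref{lma:seq}, $\Theta i_k$ is represented by a sequence $\Theta_n\in KK(P_k,B)$. For $n$ large:
\begin{itemize}
\item $\Theta_n$ induces $\varphi i_k$ on the finitely generated group $K_*(P_k)$;
\item $\Theta_n(\bar s)=\Phi(s)$ for $s\in S$;
\item $\delta_\beta\Theta_n(\bar s)=\sum_r\Theta_n(\bar t_{s,r})\otimes h_{s,r}$ for $s\in S'$, by \eqref{eq:Theta}.
\end{itemize}
Fix such an $n$. By the UCT, $\Theta_n-\Phi i_k$ lies in $\Ext(K_*(P_k),K_{*+1}(B))$. Since $i_k$ is injective on $K$-theory, this element is the restriction of an element of $\Ext(K_*(A),K_{*+1}(B))$. Adding the latter to $\Phi$ gives a lift $\Phi'$ with $\Phi'i_k=\Theta_n$. This proves the claim.

Exhaust the homogeneous elements of $\uK(A)$ by finite sets $\emptyset=S_0\subseteq S_1\subseteq\cdots$. The claim gives lifts $\Phi_m$, colinear on $S_m$, with $\Phi_{m+1}=\Phi_m$ on $S_m$. This sequence is eventually constant at each element. Its pointwise limit is a $\Lambda$-morphism which induces $\varphi$ and is colinear everywhere.
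\end{proof}

\begin{thm}\label{thm:K}
Suppose that $H=K^*(G)$ is torsion-free, and consider Rokhlin actions of $G$ on unital UCT Kirchberg algebras.
\begin{enumerate}
\item Two such actions $(A,\alpha)$ and $(B,\beta)$ are conjugate if and only if there is a comodule isomorphism $K_*(A)\to K_*(B)$ taking $[1_A]$ to $[1_B]$. Every such isomorphism is induced by a conjugacy.
\item A comodule $M$ with an element $u\in M_0$ is isomorphic to $(K_*(A),[1_A])$ for such an action if and only if $M$ is countable and pure and $u$ is coinvariant.
\item Such an action has the continuous Rokhlin property if and only if the comodule $K_*(A)$ is split.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Lift the isomorphism using Lemma~\ref{lma:lift}. The lift is invertible by the UCT, so Theorem~\ref{thm:main}(1) applies.

(2) Necessity follows by restricting \eqref{eq:pure} from $\uK(A)$ to $K_*(A)$. For sufficiency, define a functor $F$ from $\Z/2$-graded groups to $\Lambda$-modules as follows. The integral components of $F(M)$ are the $M_i$, and its components with coefficients in $\Z/n$ are
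\[(M_i\otimes\Z/n)\oplus\mathrm{Tor}(M_{i+1},\Z/n).\]
Reduction modulo $n$ is the quotient map onto the first summand. The Bockstein map is the inclusion of the second summand in $M_{i+1}$. Changes of coefficients act on each summand by functoriality. Since $H$ is flat, and since $M/nM$ and the $n$-torsion of $M$ commute with products and direct limits, there are natural isomorphisms
\[F(M\otimes H)\cong F(M)\otimes H\quad\text{and}\quad F(M_\I)\cong F(M)_\I.\]
They are compatible with $\iota$, $\kappa$ and $1\otimes\mu$.

Let $A$ be a unital UCT Kirchberg algebra with $(K_*(A),[1_A])\cong(M,u)$. It is $KK$-equivalent to a direct sum $A_0\oplus A_1$ with $K_*(A_i)$ concentrated in degree $i$. Hence the isomorphism $K_*(A)\cong M$ extends to $\uK(A)\cong F(M)$. Then $F(\delta)$ defines a class in $KL(A,TA)$, which is unital because $u$ is coinvariant. Applying $F$ to \eqref{eq:pure} shows that this class is pure. By Theorem~\ref{thm:main}(2), it comes from a Rokhlin action.

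(3) If $\delta_\alpha$ is split, then so is $K_*(A)$. Conversely, if $M=K_*(A)$ is split, then so is the class $F(\delta)$. The action constructed in (2) therefore has the continuous Rokhlin property, by Theorem~\ref{thm:main}(3). It is conjugate to $\alpha$ by (1).
\end{proof}

\begin{eg}
Let $G$ be finite. Comodules are graded $G$-modules, and comparison with \cite{Iz2} shows that a countable one is pure exactly when it is completely cohomologically trivial. Part (3) says that a Rokhlin action on a unital UCT Kirchberg algebra $A$ has the continuous Rokhlin property if and only if $K_*(A)$ is a direct summand of a module induced from the trivial subgroup.
\end{eg}

\begin{eg}
Let $G=SU(2)$. Then $H=\Z\oplus\Z x$ with $x$ odd and primitive. Writing $\delta(m)=m\otimes1+\partial m\otimes x$ identifies comodules with $\Z/2$-graded complexes $(M,\partial)$. A solution of \eqref{eq:pure} is determined by $s(m)=\psi(m\otimes x)$, subject only to $\partial_\I s+s\partial=\iota$. So Rokhlin actions of $SU(2)$ on unital UCT Kirchberg algebras correspond to countable complexes, with a distinguished cycle of degree $0$, in which the inclusion of each finitely generated subcomplex is null-homotopic. The continuous Rokhlin property corresponds to the contractible complexes. The same description holds for $\T$, where it reformulates the classification in \cite{Gar2}.
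\end{eg}

\begin{rem}
It is left open in \cite{Gar1} whether, for a continuous Rokhlin action, the UCT for $A^\alpha$ implies the UCT for $A$. For algebras that need not be nuclear, it does not. Let $B$ be unital and separable and fail the UCT \cite{Ska}. As in \cite{BS1}, the exact sequence $0\to\Z\to\Z[\frac12]\oplus\Z[\frac13]\to\Z[\frac16]\to0$ shows that $B\otimes M_{p^\I}$ fails the UCT for $p=2$ or for $p=3$.

Let $G=\Z/p$, and let $M$ be the augmentation ideal of $\Z[\frac1p][G]$, in degree $0$. It is split because $p$ is invertible on it, and $M^G=0$. Theorem~\ref{thm:K} realizes $(M,0)$ by a continuous Rokhlin action $\gamma$ on an algebra $D$. By \cite[Section~1]{Gar1}, $D^\gamma$ satisfies the UCT and its $K$-theory embeds in $M^G$. So $\id_B\otimes\gamma$ is a continuous Rokhlin action whose fixed point algebra $B\otimes D^\gamma$ is $KK$-equivalent to $0$. But $B\otimes D$ is $KK$-equivalent to the sum of $p-1$ copies of $B\otimes M_{p^\I}$.
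\end{rem}

\section{Compact Lie groups}

In this section $G$ is a compact Lie group, and $K^*(G)$ may have torsion. The special feature we use is that $TP$ has finite type whenever $P$ does. We begin with a construction of model actions, which extends the one Izumi \cite{Iz2} used for finite groups.

\begin{lma}\label{lma:model}
Let $Q_r$ be unital UCT Kirchberg algebras, and represent unital classes $x_r\in KL(TQ_r,Q_{r+1})$ by full unital homomorphisms. Then $D=\varinjlim(TQ_r,\wh x_r)$ is a unital UCT Kirchberg algebra. The action $\gamma$ induced by $\rho$ has the Rokhlin property, and $D^\gamma\cong\varinjlim(Q_r,x_rj)$.
\end{lma}
\begin{proof}
The connecting maps are full, so $D$ is simple. Nuclearity, $\OI$-stability and the UCT pass to the limit. The central copies of $C(G)$ in the algebras $TQ_r$ witness the Rokhlin property. Finally, $(TQ_r)^\rho=j(Q_r)$ and $\wh x_rj=jx_rj$, and fixed point algebras of compact group actions commute with inductive limits.
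\end{proof}

\begin{thm}\label{thm:Lie}
Let $\alpha$ be an action of a compact Lie group on a unital UCT Kirchberg algebra $A$.
\begin{enumerate}
\item $\alpha$ has the Rokhlin property if and only if it is conjugate to an action as in Lemma~\ref{lma:model}, with all $Q_r$ of finite type.
\item If $\alpha$ has the Rokhlin property and $K_*(A)$ is finitely generated, then $\alpha$ has the continuous Rokhlin property.
\end{enumerate}
\end{thm}
\begin{proof}
Assume that $\alpha$ has the Rokhlin property. Put $\delta=\delta_\alpha$, and write $A=\varinjlim P_k$ as in Section~3.

\textbf{Claim:} \emph{if $b\in KK(P_k,TP_l)$ satisfies $T(i_l)b=\delta i_k$, then there is $z\in KK(TP_l,A)$ with $zb=i_k$ and $\delta z=\wh z$.}

Let $\psi$ witness the purity of $\delta$. By Lemma~\ref{lma:seq}, $\psi T(i_l)$ lifts to a class in $KK(TP_l,\ell^\I(A))$, with components $z_n$. Compose the two identities of Definition~\ref{df:pure}(2) with $i_k$ and $T(i_l)$, respectively. They then say that $(z_nb)_n=(i_k)_n$ in $KK(P_k,A)_\I$, and that $(\delta z_n)_n=(\wh z_n)_n$ in $KK(TP_l,TA)_\I$. So $z=z_n$ works for large $n$, proving the claim.

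If $K_*(A)$ is finitely generated, take $P_k=P_l=A$ and $b=\delta$. The claim says that $\delta$ is split, and (2) follows from Theorem~\ref{thm:main}(3).

For (1), we construct indices $k_1<l_1<k_2<\cdots$ and unital classes $b_r\in KK(P_{k_r},TP_{l_r})$ with $T(i_{l_r})b_r=\delta i_{k_r}$. We use repeatedly that $KK(P,-)$ commutes with inductive limits for $P$ of finite type; in particular, this gives $b_1$. Given $b_r$, let $z_r$ be as in the claim. For $k_{r+1}$ large, there is $y_r\in KK(TP_{l_r},P_{k_{r+1}})$ with
\[z_r=i_{k_{r+1}}y_r\quad\text{and}\quad y_rb_r=i_{k_{r+1},k_r}.\]
In particular $y_r$ is unital. Choose $l_{r+1}$ and $b_{r+1}$ as required, and put $x_r=i_{l_{r+1},k_{r+1}}y_r$. Then
\[T(i_{l_{r+1}})b_{r+1}y_r=\delta z_r=\wh z_r=T(i_{l_{r+1}})\wh x_r.\]
After enlarging $l_{r+1}$, we may therefore assume that $b_{r+1}y_r=\wh x_r$.

Let $(D,\gamma)$ be the action given by Lemma~\ref{lma:model} for $Q_r=P_{l_r}$ and these $x_r$. The classes $b_r$ and $y_r$ intertwine the inductive systems defining $A$ and $D$. Hence the $z_r$ induce a unital isomorphism $z\colon\uK(D)\to\uK(A)$. The identities $\delta z_r=T(z_r)\Delta$ give $\delta z=T(z)\delta_\gamma$. By Theorem~\ref{thm:main}(1), $\alpha$ is conjugate to $\gamma$. The converse is contained in Lemma~\ref{lma:model}.
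\end{proof}

We close by determining when the fixed point algebra is a complete invariant. The implication from (1) to (2) below is due to Gardella \cite{Gar1} for the circle and to Arano and Kubota \cite{AK} in general.

\begin{thm}\label{thm:Hodgkin}
For a compact Lie group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is connected and $\pi_1(G)$ is torsion-free;
\item any two continuous Rokhlin actions of $G$ on unital Kirchberg algebras with isomorphic fixed point algebras are conjugate;
\item if $G$ acts on a unital UCT Kirchberg algebra $A$ with the continuous Rokhlin property and with fixed point algebra $\Ot$, then $A\cong\Ot$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $p$ be a prime, and let $P$ be the unital UCT Kirchberg algebra with $K_0(P)=\Z/p$, $K_1(P)=0$ and $[1_P]=0$. Then $KK(P,P)=\Z/p$, detected on $K_0$. The group $R=KK(TP,P)=KL(TP,P)$ is finite and is annihilated by $p$, and all its elements are unital. It is a ring with product $x\ast y=x\wh y$ and unit $\ev_1$, and $\wh{x\ast y}=\wh x\,\wh y$.

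Let $e\in R$ be an idempotent with $ej=0$, and apply Lemma~\ref{lma:model} with $Q_r=P$ and $x_r=e$. The resulting action $(D,\gamma)$ has $\uK(D)\cong\wh e\,\uK(TP)$. So $K_*(D)$ is finite, and it vanishes only if $e=0$. By Theorem~\ref{thm:Lie}, $\gamma$ has the continuous Rokhlin property. Its fixed point algebra is a UCT Kirchberg algebra with trivial $K$-theory, and is thus $\Ot$.

Taking $e=0$ gives an action on $\Ot$, so (2) implies (3). To see that (3) implies (1), we assume that (1) fails and find $p$ and a nonzero idempotent $e$ with $ej=0$.

Suppose first that $G$ has $N>1$ components, and choose $p$ not dividing $N$. The class $\ev_g\in R$ depends only on the component of $g$, and $\ev_g\ast\ev_h=\ev_{hg}$. Hence
\[e=\ev_1-N^{-1}\sum_{g}\ev_g,\]
with one $g$ from each component, is an idempotent with $ej=0$. It is nonzero on the $K_0$-classes coming from a nonidentity component.

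Suppose now that $G$ is connected and that $\pi_1(G)$ has $p$-torsion. Then so does the finitely generated group $H^2(G;\Z)$. Choose a torsion element $c$ outside $pH^2(G;\Z)$, and a line bundle $L$ with $c_1(L)=c$. Let $m\colon G\times G\to G$ be the multiplication. The class $m^*c-c\times1-1\times c$ is a torsion element of the torsion-free group $H^1(G;\Z)\otimes H^1(G;\Z)$. It therefore vanishes, and $m^*L\cong L\boxtimes L$.

Let $\ell\in KK(P,TP)$ be the exterior product of $1_P$ with $[L]$. Then $\Delta\ell=T(\ell)\ell$, and $T(t)\ell=\ell t$ for all $t\in KK(P,P)$. Consequently
\[(x\ast y)\ell=xT(y)T(\ell)\ell=xT(y\ell)\ell=(x\ell)(y\ell).\]
So $x\mapsto x\ell$ is a multiplicative map $R\to\Z/p$. Replacing $L$ by the trivial bundle shows the same for $x\mapsto xj$.

Since $c_1$ is additive on $K^0(G)$, we have $[L]-1\notin pK^0(G)$. As $[L]$ and $1$ both have rank one, they are linearly independent in $K^0(G)\otimes\Z/p$. By the K\"unneth theorem, this group is a subspace of the $\Z/p$-vector space $K_0(TP)$. The UCT now gives $x\in R$ with $x\ell=1$ and $xj=0$. Since $R$ is finite, some power $e$ of $x$ is idempotent. It satisfies $e\ell=1$ and $ej=0$, as required.
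\end{proof}

\end{document}
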